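\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath}
\usepackage{amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm3}{Theorem 3}
\newtheorem*{thm4}{Theorem 4}
\def\Sp{\mathbb{S}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\C{{\cal C}}
\def\PP{{\cal P}}
\def\half{\tfrac12}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title{Graphs with no large Escher wall and large odd-girth are almost bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We show that every graph with large odd-girth $g$ and no Escher wall of height
$h$ has circular chromatic number $2+O_h(1/g)$, and that graphs with large
odd-girth and no odd $K_t$ minor are $4$-colorable. Consequently, in a class
closed under odd minors, the largest circular chromatic number tends to $2$, $4$
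or $\infty$ as the odd-girth grows. The limit is $2$ exactly when odd cycles have
the Erd\H os--P\'osa property in the class.
\end{abstract}

\section{Introduction}

Large girth does not bound the chromatic number~\cite{Erd}, but it does once a
minor is excluded. Galluccio, Goddyn and Hell~\cite{GGH} showed that the circular
chromatic number $\chi_c$ then even tends to $2$. Forbidding only short \emph{odd}
cycles is more delicate. The non-bipartite quadrangulations of the projective plane
can have arbitrarily large odd-girth, yet they are $4$-chromatic by a theorem of
Youngs~\cite{You}, and in fact satisfy $\chi_c=4$~\cite{DGMVZ}.

Large odd-girth is known to force $\chi_c$ close to $2$ in several classes.
Gerards~\cite{Ger} treated graphs that avoid two particular odd subdivisions, and
Klostermeyer and Zhang~\cite{KZ} treated planar graphs. For planar graphs of
odd-girth $g$, Naserasr~\cite{Nas}, building on work of Jafari~\cite{Jaf}, recently
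obtained $\chi_c<2+4/(g-2)$. Our starting point is the following result~\cite{KKSS}.

\begin{theorem}[Kostochka, Kr\'al', Sereni and Stiebitz, 2010]\label{thm-kkss}
In a class of bounded tree-width, all graphs of sufficiently large odd-girth have
circular chromatic number below any prescribed number greater than $2$.
\end{theorem}

We prove that, among all graphs, the construction of Youngs is the only obstruction
to such a conclusion. It appears in the following form. An \emph{Escher wall of
height $h$} consists of a bipartite wall $W$ of height $h$ and disjoint paths
$P_1,\ldots,P_h$. The path $P_i$ joins the $i$-th brick of the top row to the
$(h+1-i)$-th brick of the bottom row, it meets $W$ only in its ends, which are on
the outer boundary, and $W\cup P_i$ is not bipartite. An Escher wall has no two
disjoint odd cycles, while the number of vertices needed to meet its odd cycles
grows with $h$. Reed~\cite{Ree} proved a converse.

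\begin{theorem}[Reed, 1999]\label{thm-reed}
For all $h$ and $j$ there is $m$ such that every graph contains an Escher wall of
height $h$, or $j$ disjoint odd cycles, or a set of at most $m$ vertices meeting all
odd cycles.
\end{theorem}

Our main result is that the same subgraphs govern circular colorings.

\begin{theorem}\label{thm-main}
For every $h$ there is $C$ such that every graph of odd-girth $g\ge C$ with no
Escher wall of height $h$ as a subgraph has circular chromatic number at most $2+C/g$.
\end{theorem}

Theorem~\ref{thm-main} implies Theorem~\ref{thm-kkss}, since high walls have large
tree-width, and odd cycles show that the order $1/g$ is optimal. The hypothesis
excludes no minor: it holds, for instance, for all bipartite graphs and all graphs
with no odd $K_4$ minor. Here $H$ is an \emph{odd minor} of $G$ if $G$ contains a
minor model of $H$, formed by disjoint trees and edges between them, in which each
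cycle has the parity of the corresponding cycle of $H$. Our method also shows what
happens when Escher walls are allowed.

\begin{theorem}\label{thm-four}
For every $t$ there is $g$ such that every graph of odd-girth at least $g$ with no
odd $K_t$ minor is $4$-colorable.
\end{theorem}

For a class $\C$, let $\chi^*(\C)$ be the infimum of the numbers $c\ge2$ such that
all graphs in $\C$ of sufficiently large odd-girth satisfy $\chi_c\le c$. Odd cycles
have the \emph{Erd\H os--P\'osa property} in $\C$ if, for graphs in $\C$, the least
number of vertices meeting all odd cycles is bounded by a function of the largest
number of disjoint odd cycles.

\begin{corollary}
Let $\C$ be closed under odd minors. Then $\chi^*(\C)=2$ if odd cycles have the
Erd\H os--P\'osa property in $\C$, $\chi^*(\C)=\infty$ if $\C$ contains all graphs,
and $\chi^*(\C)=4$ otherwise.
\end{corollary}

Indeed, the Erd\H os--P\'osa property bounds the height of Escher walls in $\C$, so
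Theorem~\ref{thm-main} applies. If the property fails, then $\C$ contains Escher walls
of every height, by Theorem~\ref{thm-reed}. They embed in the projective plane with
unbounded face-width, and their odd cycles are the one-sided ones. Hence they contain
every non-bipartite projective quadrangulation as a surface minor~\cite{RS7}, and
thus as an odd minor. So $\chi^*(\C)\ge4$, and Theorem~\ref{thm-four} gives equality
unless $\C$ contains all graphs.

\section{Notation}

The \emph{circular chromatic number} of a graph is the least $c$ such that its
vertices can be mapped to a circle of circumference $c$ with adjacent vertices at
distance at least $1$. Let $\Sp^n$, for $n\in\{1,2\}$, be the round sphere whose great
circles have length $1$, and fix a point $o\in\Sp^n$. We write $x+\half$ for the
antipode of $x$, and identify $\Sp^1$ with $\RR/\ZZ$.

Graphs are finite and may have parallel edges. A \emph{signed graph} is a graph with a
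map $\sigma:E\to\{0,\half\}\subset\RR/\ZZ$. The \emph{parity} $\sigma(W)$ of a walk is
the sum over its edges, and $W$ is \emph{odd} if $\sigma(W)=\half$. In an ordinary
graph all edges are odd. A signed graph is \emph{balanced} if it has no odd cycle, that
is, if $\sigma(uv)=\tau(u)-\tau(v)$ for some $\tau:V\to\{0,\half\}$. \emph{Switching}
at a vertex changes the parity of its edges, and replaces its color, if any, by the
antipode. A signed graph has \emph{property $E_m$} if each of its subgraphs without two
disjoint odd cycles can be made balanced by deleting at most $m$ vertices.

A \emph{length function} is a map $\ell:E\to[0,\infty)$. Its \emph{odd-girth} is the
least length of an odd closed walk. We write $d$ for the distance and $N_\rho(S)$ for
the set of vertices within distance $\rho$ of $S$. Unless stated otherwise, the diameter
of a set is measured in the whole graph. An \emph{$L$-coloring of $B\subseteq V(G)$} is a
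map $f:B\to\Sp^n$ such that
\[\dist\bigl(f(u),f(v)+\sigma(W)\bigr)\le L\,\ell(W)\]
for every walk $W$ of $G$ between vertices $u,v\in B$. Walks of length at least $1/(2L)$
impose no condition, and for $B=V(G)$ it suffices to check edges.

The set $B$ is \emph{$C$-tame in $G$} (for $\Sp^n$) if it has a $C$-coloring for every
length function of odd-girth at least $1$. The graph $G$ is $C$-tame if $V(G)$ is. By
scaling, odd-girth $g$ then yields a $(C/g)$-coloring. By compactness, it suffices to
test positive lengths. Tameness passes to subgraphs, since deleted edges can be given
length $1$.

A set $Z$ is \emph{$\gamma$-flat} if the odd-girth is at least $\gamma$ and, after
switching, every walk of length less than $\gamma$ with both ends in $Z$ is even. The
\emph{$\gamma$-clusters} of $Z$ are the classes of the transitive closure of the relation
$d(u,v)<\gamma$ on $Z$. If they have diameter at most $D$ and the odd-girth is at least
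$2D+\gamma$, then $Z$ is $\gamma$-flat: switch so that shortest paths from one vertex of
each cluster to the others are even. In particular, for odd-girth at least $1$,
\begin{equation}\label{eq-flat}
\text{if $|S|\le k$ and $\rho\le\tfrac1{16k}$, then every subset of $N_\rho(S)$ is $4\rho$-flat.}
\end{equation}

The \emph{adhesion} of a tree-decomposition $(B_x)_{x\in T}$ is the largest size of
$B_x\cap B_y$ for adjacent $x$ and $y$. The \emph{torso} at $x$ is $G[B_x]$ with each of
these sets turned into a clique. A \emph{$k$-near-embedding} of $G$ is a decomposition
$G=G_0\cup G_1$, where $G_0$ is embedded in a closed surface of Euler genus at most $k$,
and $G_1$ is a disjoint union of at most $k$ graphs called \emph{vortices}. The vortices
are assigned disjoint closed discs, each meeting $G_0$ only in some vertices
$v_1,\ldots,v_q$, in this order on its boundary. These are the vertices that the vortex
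shares with $G_0$, and the vortex has a path-decomposition $W_1,\ldots,W_q$ with
$v_j\in W_j$ and $|W_j|\le k$. Such a graph has no $K_r$ minor for some $r=r(k)$~\cite{JW}.

We use the following known results.
\begin{enumerate}
\item[(A)] \cite{DHK} For every $t$ there is $k$ such that each graph with no odd $K_t$
minor has a tree-decomposition of adhesion at most $k$ with the following property. For
each node $x$, either the torso has no $K_k$ minor, or there is $A\subseteq B_x$ with
$|A|\le k$ such that $G[B_x\setminus A]$ is bipartite and each neighboring bag contains at
most one vertex of $B_x\setminus A$.
\item[(B)] \cite{RS16,DKMW} For every $r$ there is $k$ such that each graph with no $K_r$
minor has a tree-decomposition of adhesion at most $k$ with the following property. For
each node $x$ there are $A\subseteq B_x$ with $|A|\le k$ and a $k$-near-embedding of
$G[B_x\setminus A]$. For each neighbor $y$ of $x$, the set $(B_x\cap B_y)\setminus A$
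lies in a bag of a vortex, or consists of at most three vertices of $G_0$. The distinct
sets of the latter kind lie on the boundaries of discs whose interiors avoid each other,
$G_0$, and the discs of the vortices.
\item[(C)] \cite{BBEGLPS} For all $t$ and $s$ there is $D$ such that the vertices of each
graph of tree-width at most $t$, with unit lengths, can be partitioned into two sets whose
$s$-clusters have diameter at most $D$.
\item[(D)] \cite{Liu,Dis} For every $r$ there is $c$ such that, for each graph with no
$K_r$ minor, all positive lengths and all $s>0$, the vertices can be covered by three sets
whose $s$-clusters have diameter at most $cs$.
\item[(E)] \cite{CCLMST} For every $r$ there is $H\ge1$ such that, for each graph with no
$K_r$ minor, all positive lengths and all $\Delta>0$, the vertices can be partitioned into
parts with the following properties. Each part induces a connected graph whose own diameter
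is at most $\Delta$. Any two vertices at distance at most $\Delta$ are joined by a walk with
at most $H$ edges between different parts.
\item[(F)] \cite{LTWZ} A graph whose edge-cuts of odd size all have at least $6p+1$ edges
has an orientation in which out-degree and in-degree are congruent modulo $2p+1$ at every
vertex.
\end{enumerate}

The section closes with two lemmas that hold for both spheres. The first lets us delete a
flat set.

\begin{lemma}\label{lm-ground}
Let $Z$ be $4\rho$-flat, and switch accordingly. Let $\ell'$ be the length function on
$G-Z$ obtained by giving length $0$ to every edge of length less than $\rho$ with both ends
in $N_\rho(Z)$. Then $\ell'$ has odd-girth at least $2\rho$. If $B\setminus Z$ has an
$L$-coloring in $(G-Z,\ell')$, then $B$ has an $(L+\frac1{2\rho})$-coloring in $(G,\ell)$
that equals $o$ on $B\cap Z$.
\end{lemma}

\begin{proof}
Put $N=N_\rho(Z)$, and switch at vertices of $N\setminus Z$ so that each has an even
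shortest path to $Z$. All walks of length less than $2\rho$ with both ends in $N$ are then
even. A closed walk of $\ell'$-length less than $2\rho$ either uses no modified edge or
splits into such walks, so it is even.

Let $f_0$ be the given coloring. For each point of $\Sp^n$, fix a geodesic to it from $o$.
Put $f=o$ on $B\cap Z$ and $f=f_0$ on $B\setminus N$. For the remaining $v\in B$, let $f(v)$
lie at the fraction $d(v,Z)/\rho$ of the geodesic from $o$ to $f_0(v)$.

Consider a walk $W$ from $u\in B$ to $v\in B$. We may assume that $\ell(W)<\rho$. If $W$
meets $Z$, then it is even, and $\dist(f(u),o)+\dist(o,f(v))\le\ell(W)/(2\rho)$. If $W$ lies
in $N\setminus Z$, then it is even and $\ell'(W)=0$. Hence $f_0(u)=f_0(v)$ and
$\dist(f(u),f(v))\le\ell(W)/(2\rho)$. Otherwise, $W$ avoids $Z$ and has a vertex outside $N$.
Then $\dist(f(u),f_0(u))+\dist(f(v),f_0(v))\le\ell(W)/(2\rho)$, and we use the inequality
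for $f_0$.
\end{proof}

The induction in the next proof is modeled on one used by Bonamy et al.~\cite{BBEGLPS} for
asymptotic dimension.

\begin{lemma}\label{lm-glue}
For all $k$ and $C$ there is $C'$ with the following property. Let $T_0$ be a subtree of a
tree-decomposition of $G$. If adjacent bags of $T_0$ share at most $k$ vertices and each bag
of $T_0$ is $C$-tame in $G$, then the union $B$ of these bags is $C'$-tame in $G$.
\end{lemma}

\begin{proof}
A walk with ends in $B$ splits into walks that each have both ends in one bag of $T_0$. So it
suffices to find a map on $B$ that is a $C'$-coloring on each bag. This is immediate for
$k=0$. Let $k\ge1$, let $C''$ be the constant for $k-1$, and put $\rho=1/(16k)$ and
$L=(C''+1)/(2\rho)$. Fix lengths of odd-girth at least $1$.

Root $T_0$, and let $S_x$ be the intersection of $B_x$ with its parent bag, which is empty at
the root. Suppose that $S_x$ carries an $L$-coloring $f_x$. Put $Z=N_\rho(S_x)$. Let $T_x$ be
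the largest subtree of $T_0$ with top $x$ in which $S_y$ meets $Z$ for all $y\ne x$, and let
$B'$ be the union of its bags. We extend $f_x$ to a $C'$-coloring of $B'$ that is an
$L$-coloring on $B'\setminus Z$. If $y\notin T_x$ has its parent in $T_x$, then
$S_y\subseteq B'\setminus Z$. We can therefore repeat the step at $y$, until all of $T_0$ is
colored.

By induction, $B'\setminus Z$ is $C''$-tame in $G-Z$. By~\eqref{eq-flat} and
Lemma~\ref{lm-ground}, after switching there is an $L$-coloring $f'$ of $B'$ that equals $o$
on $B'\cap Z$. Short walks with ends in $Z$ are even, so $f_x$ is $L$-Lipschitz with respect
to $d$.

Some point of $\Sp^n$ is at distance at least $1/(2k+2)$ from $o$ and from all values of
$f_x$. Let $\pi$ be the stereographic projection from this point, translated so that
$\pi(o)=0$. The coordinates of $\pi\circ f_x$ are bounded and Lipschitz, with constants
depending only on $k$ and $L$. Extend them to $V(G)$ with the same constants, multiply by
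$\max\{0,1-d(\cdot,S_x)/\rho\}$, and apply $\pi^{-1}$. This gives an $L'$-Lipschitz map
$\varphi$, with $L'=L'(k,L)$, that equals $f_x$ on $S_x$ and $o$ outside $Z$.

Use $\varphi$ on $B'\cap Z$ and $f'$ on $B'\setminus Z$, and consider a walk $W$ of length
less than $\rho$ from $u\in B'\cap Z$ to $v\in B'$. If $v\in Z$, then $W$ is even and the bound
for $\varphi$ applies. Otherwise $\varphi(u)$ is within $L'\ell(W)$ of $\varphi(v)=o=f'(u)$.
So we can take $C'=L+L'$.
\end{proof}

\section{The Surface Lemma}

In this section and the next, all colorings take values in $\Sp^1=\RR/\ZZ$. We begin with
orientable surfaces. Passing between colorings and dual flows through homology follows DeVos
et al.~\cite{DGMVZ}, and the lattice step is a transference argument like that of
H{\aa}stad~\cite{Has}.

\begin{lemma}\label{lm-orient}
For every orientable surface $\Sigma$ there is $C$ such that all signed graphs embedded in
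$\Sigma$ are $C$-tame.
\end{lemma}

\begin{proof}
We may assume that $G$ is connected and cellularly embedded, and that the lengths are positive
with odd-girth at least $1$. Fix reference orientations of the edges. For a real $1$-chain $z$,
put $\ell(z)=\sum_e|z_e|\ell(e)$.

Let $p$ be large. Replace the dual of each edge $e$ by $m_e$ parallel edges, where $m_e$ is the
least integer that is at least $(6p+1)\ell(e)$ and has the parity of $e$. Discard loops. A cut
of odd size corresponds to a subgraph of $G$ with even degrees and an odd number of odd edges.
This subgraph contains an odd cycle, so the cut has at least $6p+1$ edges. Take the orientation
from~(F), and let $\omega(e)$ be the net number of copies crossing $e$ from left to right,
divided by $4p+2$. Then $|\omega(e)|\le2\ell(e)$ as $p$ is large. The sum of $\omega$ around a
face lies in $\half\ZZ$, and it is an integer exactly when the face is even. Hence
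$\sigma-\omega$ defines a homomorphism $\xi:H_1(\Sigma;\ZZ)\to\RR/\ZZ$. An odd integral cycle
has length at least $1$, so $\dist(\xi([z]),0)\le3\ell(z)$ for every integral cycle $z$.

Define a norm on $H_1(\Sigma;\RR)$ by letting $|a|$ be the least length of a real cycle
representing $a$. For an integral class, the minimum is attained by an integral cycle. Indeed,
write a minimizer as $z_0+\partial y$ with $z_0$ integral, and replace the value $y_F$ on each
face by $\lfloor y_F+s\rfloor$, for one uniformly random $s\in[0,1)$. By orientability, the
coefficient of an edge has the form $z_0(e)+y_F-y_{F'}$. It is rounded to a neighboring integer
with its mean preserved, so the expected length is unchanged. Thus $\dist(\xi(a),0)\le3|a|$ for
all integral classes $a$.

The group $H_1(\Sigma;\ZZ)$ is a lattice in $H_1(\Sigma;\RR)$. By John's theorem and basis
reduction~\cite{LLL}, it has a basis $(b_i)$ with
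$\sum_i|\alpha_i|\,|b_i|\le c\,|\sum_i\alpha_ib_i|$ for all real $\alpha_i$, where $c$ depends
only on the rank. Let $\tilde\xi$ be the linear functional whose value on $b_i$ is a
representative of $\xi(b_i)$ of least absolute value. Then $|\tilde\xi([z])|\le3c\,\ell(z)$ for
every real cycle $z$. By the Hahn--Banach theorem, there is a function $\omega'$ on the edges
with $|\omega'(e)|\le3c\,\ell(e)$ that sums to $\tilde\xi([z])$ along each cycle $z$. Now
$\sigma-\omega-\omega'$ vanishes modulo $1$ on all integral cycles. It is therefore the
coboundary of a map $V(G)\to\RR/\ZZ$, and this map is a $(2+3c)$-coloring.
\end{proof}

On the other surfaces we use property $E_m$, in a thin tube around a shortest one-sided cycle.

\begin{lemma}\label{lm-surface}
For all $k$ and $m$ there is $C$ such that every signed graph with property $E_m$ and Euler
genus at most $k$ is $C$-tame.
\end{lemma}

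\begin{proof}
We use induction on $k$. By Lemma~\ref{lm-orient}, we may assume that $G$ is connected and
cellularly embedded in a non-orientable surface. Fix lengths of odd-girth at least $1$. Deleting
the vertices of a surface-non-separating cycle leaves a graph that embeds in a surface of smaller
Euler genus. If such a cycle has length at most $1/4$, then its vertex set is $\half$-flat, and
we finish by Lemma~\ref{lm-ground} and induction. So assume that every closed walk of length at
most $1/4$ is null-homologous over $\ZZ_2$. These walks are also even.

Let $K$ be a shortest one-sided cycle. Any two of its vertices are joined by a shortest path of
$G$ along $K$, as a shortcut would give a shorter one-sided closed walk. Put $r=1/24$, and let
$G'$ consist of $N_r(V(K))$ and the edges of length at most $r$ within this set. Join each vertex
of $G'$ to $K$ by a fixed shortest path. An edge of $G'$, the paths at its ends, and an arc of $K$
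form a closed walk of length at most $6r=1/4$. Summing these walks shows that every cycle of $G'$
has the parity and the $\ZZ_2$-homology class either of the empty cycle or of $K$. So all odd
cycles of $G'$ are homologous to $K$. Since $K$ is one-sided, any two of them intersect. Hence
$G'-X$ is balanced for some $X$ with $|X|\le m$.

Put $\rho=r/(5m+5)$. By~\eqref{eq-flat}, the set $X$ is $4\rho$-flat. Let $\ell'$ be the length
function on $G-X$ from Lemma~\ref{lm-ground}. We claim that $V(K)\setminus X$ is $\rho$-flat for
$\ell'$. Consider a walk in $G-X$ of $\ell'$-length less than $\rho$ that starts at $u\in V(K)$.
Its edges have $\ell$-length less than $\rho$, and its vertices lie in $N_{2\rho}(X\cup\{u\})$.
It therefore stays within distance $5m\rho+2\rho<r$ of $u$. So it lies in the balanced graph
$G'-X$, which proves the claim.

The graph $G-X-V(K)$ is tame by induction. Two applications of Lemma~\ref{lm-ground} give the
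required coloring of $G$.
\end{proof}

\section{The Main Lemma}

Our goal here is to show that adding vortices preserves tameness, on any surface. Three
preparatory lemmas are needed. The first reduces the task to lengths $0$ and $1$.

\begin{lemma}\label{lm-discrete}
For every $r$ there is $\varepsilon>0$ with the following property. Let $G$ be a signed graph
with no $K_r$ minor. Suppose that every spanning subgraph of $G$ has an $\varepsilon$-coloring
for each $\{0,1\}$-valued length function of odd-girth at least $g$. Then $G$ is $C$-tame, where
$C$ depends only on $r$ and $g$.
\end{lemma}

\begin{proof}
Take $H$ from~(E), and put $\varepsilon=1/(4H)$ and $\Delta=1/(2g+2H+4)$. Fix positive lengths
$\ell$ of odd-girth at least $1$. Delete the edges longer than $\Delta$ and apply~(E). The parts
induce balanced graphs. Give length $0$ to the edges inside parts and length $1$ to the others.
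A closed walk with $j$ edges between parts has the parity of a closed walk of $\ell$-length at
most $2j\Delta$. So the new lengths have odd-girth at least $g$, and they admit an
$\varepsilon$-coloring $f$.

Let $W$ be a walk from $u$ to $v$ with $\ell(W)\le\Delta$. Some walk from $u$ to $v$ has at most
$H$ edges between parts and $\ell$-length at most $(2H+1)\Delta$, and hence has the parity of $W$.
Thus $f(v)-f(u)-\sigma(W)$ has a representative $\delta(W)\in[-\frac14,\frac14]$. The function
$\delta$ is additive under concatenations of total length at most $\Delta$. Put
\[\varphi(v)=\min\{\delta(W)+\ell(W)/\Delta:\ W\text{ starts at $v$ and }\ell(W)\le\Delta\}.\]
Comparison with the trivial walk shows that a minimizer has length at most $\Delta/4$. For an
edge $uv$ of length at most $\Delta/2$, we can therefore prepend the edge to a minimizer at either
end. This gives $|\varphi(u)-\varphi(v)-\delta(uv)|\le\ell(uv)/\Delta$. Longer edges impose no
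condition, so $f+\varphi$ is a $(1/\Delta)$-coloring of $G$.
\end{proof}

The second lemma contracts a graph so that all connected sets of small diameter become small in
the graph itself. It is related to~(E) and to Davies' work on string graphs~\cite{Dav}.

\begin{lemma}\label{lm-parts}
Let $Y$ be a graph of tree-width at most $t$, let $d$ be any pseudometric on $V(Y)$, and let
$D>0$. Then $V(Y)$ has a partition into connected parts of $d$-diameter at most $(4t+6)D$ with the
following property. If $Q$ is connected and has $d$-diameter at most $D$, then any two vertices of
$Q$ are joined by a walk that stays in the parts meeting $Q$ and has at most $3t+2$ edges between
different parts.
\end{lemma}

\begin{proof}
Take a rooted tree-decomposition of width at most $t$. The nodes whose bags meet a connected set
form a subtree, whose highest node we call the \emph{top} of the set. As long as some vertex is
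uncovered, choose such a vertex $v$ with top $x$ nearest to the root. As $|B_x|\le t+1$, there is
$\rho\in\{D,3D,\ldots,(2t+3)D\}$ such that $d(v,u)\notin(\rho-D,\rho+D]$ for all $u\in B_x$. The
next part is the component containing $v$ of the subgraph induced by the uncovered vertices $u$
with $d(v,u)\le\rho$. Its top is $x$.

Let $Q$ have top $y$. The top of a part meeting $Q$ is comparable with $y$. Call such a part
\emph{late} if its top is a proper descendant of $y$, and \emph{early} otherwise. Early parts meet
$B_y$, so there are at most $t+1$ of them, and there is at least one.

Consider a late part, built from $v$, $x$ and $\rho$. Then $Q$ has a vertex $u$ in $B_x$, and
$d(v,u)\le\rho+D$. Hence $d(v,u)\le\rho-D$, and all of $Q$ is within $\rho$ of $v$. It follows that,
after the early parts are removed from $Q$, each remaining component lies entirely in the first
late part that meets it. So every late part is adjacent to an early one. The parts meeting $Q$
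thus form a connected graph dominated by at most $t+1$ vertices, and such a graph has diameter at
most $3t+2$.
\end{proof}

The third lemma says that disjoint connected subgraphs of the surface interact sparsely through
the vortices.

\begin{lemma}\label{lm-sheets}
Let $G=G_0\cup G_1$ be a $k$-near-embedding. Consider a family of disjoint connected subgraphs of
$G_0$, called \emph{sheets}, and a non-empty subfamily $\PP$. There are sets $U,X\subseteq V(G)$
with $|X|\le k(8k+4)$ such that each sheet is contained in $U$ or disjoint from it, exactly one
member of $\PP$ is contained in $U$, and each edge of $G_1$ leaving $U$ has an end in $X$.
\end{lemma}

\begin{proof}
Take the union of the sheets and of the cycles $v_1\ldots v_q$ drawn along the boundaries of the
discs. Discard the components containing no member of $\PP$. Partition the remaining vertices
into $|\PP|$ connected groups, so that no sheet is split and each group contains one member of
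$\PP$. Call an edge of a boundary cycle a \emph{break} if it joins different groups, and let $b$
be the number of breaks.

Contract the groups and keep only the breaks. The resulting embedded graph has no loops, and each
edge has at least one side on one of the at most $k$ faces containing a disc. If $b>0$, every other
face has at least two sides of edges, so there are at most $k+b/2$ faces. Euler's formula gives
$b\le2|\PP|+4k$. Hence some group $U_0$ is incident with at most $8k+4$ breaks.

Let $X$ be the union of the bags $W_j$ for which $v_jv_{j+1}$ is one of these breaks. Obtain $U$
from $U_0$ by adding the vertices outside $G_0$ of all bags $W_j$ with $v_j\in U_0$. If
$u\in V(G_1)\setminus X$, then the indices $j$ with $u\in W_j$ form an interval that spans none of
these breaks. So, for each such $j$, we have $u\in U$ if and only if $v_j\in U_0$. The two ends of
an edge of $G_1$ share a bag, and the lemma follows.
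\end{proof}

We come to the main lemma. We color the surface part first. We then color a neighborhood of the
vortices so that the two colorings differ by a bounded \emph{real} function, which lets us
interpolate between them.

\begin{lemma}\label{lm-main}
For all $k$ and $C$ there is $C'$ such that, if $G=G_0\cup G_1$ is a $k$-near-embedding of a signed
graph and $G_0$ is $C$-tame, then $G$ is $C'$-tame.
\end{lemma}

\begin{proof}
The hypothesis passes to spanning subgraphs. By Lemma~\ref{lm-discrete}, it suffices to fix
$\varepsilon\in(0,\half)$ and find an $\varepsilon$-coloring when the lengths are $0$ or $1$ and the
odd-girth $g$ is large in terms of $k$, $C$ and $\varepsilon$. Put
\[a=k(8k+4),\quad J=4a+2,\quad w=\lceil4/\varepsilon\rceil,\quad
R=\lceil4(J+2)/\varepsilon\rceil,\quad \Lambda=1+(J+1)w.\]
The \emph{depth} of a vertex of $G_0$ is its distance in $G_0$ from $V(G_0)\cap V(G_1)$. Let
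$\Gamma_0$ be the subgraph of $G_0$ induced by the vertices of depth at most $R$, and let
$\Gamma=\Gamma_0\cup G_1$. Let $Y_0$ and $Y$ be obtained from $\Gamma_0$ and $\Gamma$, respectively,
by contracting their edges of length $0$.

Both $Y_0$ and $Y$ have tree-width at most some $t=t(k,R)$. To see this, start with $Y_0$ and draw
in each disc a cycle $v'_1\ldots v'_q$, the edges $v'_jv_j$, and a center adjacent to all $v'_j$.
Every vertex is within $R+2$ edges of one of at most $k$ centers. So the components have bounded
genus and diameter, and hence bounded tree-width~\cite{Epp}. In a tree-decomposition, replace each
$v'_j$ by $W_j$, where the vertices $v_i$ of the vortex are renamed $v'_i$. This gives a
tree-decomposition of bounded width of a graph that has $Y$ as a minor.

\medskip\noindent\emph{Levels.}
Apply~(C) to $Y$ with $s=2\Lambda+2$. Let $\lambda(v)$ be the distance in $\Gamma$ from $v$ to the
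first of the two sets. Put
\[V^-=\{v:\lambda(v)\le\Lambda\},\qquad V^+=\{v:\lambda(v)\ge1\},\qquad M=V^-\cap V^+.\]
The components of $\Gamma[V^-]$ and $\Gamma[V^+]$ have diameter in $\Gamma$ at most some $D$ that is
independent of $g$. For large $g$ they are balanced. So there are maps
$\tau^\pm:V^\pm\to\{0,\half\}$ with $\sigma(uv)=\tau^\pm(u)-\tau^\pm(v)$ on the edges of
$\Gamma[V^\pm]$.

\medskip\noindent\emph{Coloring the surface.}
Apply Lemma~\ref{lm-parts} to $Y_0$, the distance in $\Gamma$, and $D$. Regard the parts as subsets
of $V(\Gamma_0)$; they have diameter at most $D'=(4t+6)D$. We take $g$ so large that every ball of
radius $D+D'$ in $G$ is balanced. Define $\ell_0$ on $G_0$ by giving length $0$ to the edges inside
parts and keeping the other lengths. A walk inside a part has the parity of a shortest path of $G$
between its ends, so $\ell_0$ has odd-girth at least $g/(D'+1)$. Thus $G_0$ has an
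$\varepsilon_0$-coloring $f_0$ for $\ell_0$, and hence for $\ell$. Taking $g$ large, we can ensure
that $\varepsilon_0\le\varepsilon/4$ and $(3t+2)\varepsilon_0\le1/8$.

Let $Q$ be a component of $\Gamma_0[V^\pm]$. Any two of its vertices are joined by a walk of
$\ell_0$-length at most $3t+2$ that lies, together with $Q$, in a balanced ball. So the values of
$f_0-\tau^\pm$ on $Q$ are within $1/8$ of each other. We can therefore choose real functions
$\psi^\pm$ on $V(\Gamma_0)\cap V^\pm$ with
\[\psi^\pm\equiv f_0-\tau^\pm\pmod1,\qquad|\psi^\pm|\le1,\qquad
|\psi^\pm(u)-\psi^\pm(v)|\le\varepsilon_0\ell(uv)\]
for all edges $uv$ of $\Gamma_0[V^\pm]$.

On $M$, let $c_0\in\{0,\half\}$ represent $\tau^--\tau^+$. It is constant on each component of
$\Gamma[M]$. Call the components of $\Gamma_0[M]$ \emph{sheets}. On a sheet $P$, the function
$\psi^+-\psi^--c_0$ is integer-valued and changes by less than $1$ along edges. So it is a constant
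$n_P$, and $|n_P|\le2$.

\medskip\noindent\emph{Distributing the integers $n_P$.}
For $0\le j\le J$, let $I_j=[1+jw,1+(j+1)w]$. Call an edge of $\Gamma[M]$ a \emph{$j$-edge} if
$\lambda$ maps both its ends into $I_j$. Every edge of $\Gamma[M]$ is a $j$-edge for some $j$, and
each vertex is incident with $j$-edges for at most two values of $j$. For $1\le j\le J$, the
\emph{$j$-classes} are the components of the graph on $M$ formed by the sheets and the $j$-edges.

We claim that there are functions $c_1,\ldots,c_J:M\to\{-1,0,1\}$ such that $c_j$ is constant on
each $j$-class and $c_1+\cdots+c_J=n_P$ on each sheet $P$. Given a non-empty family $\PP$ of sheets,
take $U$ and $X$ from Lemma~\ref{lm-sheets}, and let $P$ be the member of $\PP$ in $U$. For all but
$2a$ values of $j$, no $j$-edge has an end in $X$, and then the $j$-class of $P$ lies in $U$. Put $P$
last and repeat with $\PP\setminus\{P\}$. This orders all sheets so that each shares at most $2a$ of
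its $J$ classes with earlier sheets. Now assign values in this order. When we reach $P$, the values
already assigned to its classes have sum at most $2a$ in absolute value, and at least $2a+2$ of its
classes are unassigned. So the sum $n_P$ can be attained. Classes containing no sheet get the
value $0$. This proves the claim.

Let $s_j:\RR\to[0,1]$ be $0$ to the left of $I_j$, $1$ to its right, and linear on $I_j$. On $M$,
define
\[\theta(v)=\sum_{j=0}^Jc_j(v)\,s_j(\lambda(v)).\]
Along a $j$-edge $uv$, the $j$-th term changes by at most $\ell(uv)/w$. The other terms change by
integers, and they do not change if the edge is in a sheet. Moreover, $\theta=0$ where $\lambda=1$.
Where $\lambda=\Lambda$, we have $\theta\equiv\tau^--\tau^+\pmod1$, and $\theta=\psi^+-\psi^-$ on
sheets.

\medskip\noindent\emph{Interpolating.}
Define $F:V(\Gamma)\to\RR/\ZZ$ and $\psi:V(\Gamma_0)\to\RR$ by
\[(F,\psi)=\begin{cases}
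(\tau^-,\ \psi^-)&\text{where }\lambda=0,\\
(\tau^--\theta,\ \psi^-+\theta)&\text{on }M,\\
(\tau^+,\ \psi^+)&\text{where }\lambda>\Lambda.
\end{cases}\]
By the properties of $\theta$, the map $F$ is a $(1/w)$-coloring of $\Gamma$, and $\psi$ changes by at
most $(\varepsilon_0+1/w)\ell(e)$ along each edge $e$ of $\Gamma_0$. Also $|\psi|\le J+2$, and
$F=f_0-\psi$ on $V(\Gamma_0)$.

Put $f=F$ on $V(G_1)$, put $f=f_0-(1-\mathrm{depth}/R)\psi$ on $V(\Gamma_0)$, and put $f=f_0$
elsewhere. The first two definitions agree on common vertices. The edges of $G_1$ satisfy the
coloring inequality with constant $1/w$. The edges of $G_0$ satisfy it with constant
$2\varepsilon_0+1/w+(J+2)/R\le\varepsilon$. So $f$ is an $\varepsilon$-coloring of $G$.
\end{proof}

\section{Proofs of Theorems~\ref{thm-main} and~\ref{thm-four}}

Property $E_m$ is inherited by subgraphs, but need not be inherited by torsos. We therefore represent
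what lies beyond a bag by forests of the graph itself. For a graph $G'$ with lengths and a set $S$ of
at most $k$ vertices, call a forest $F\subseteq G'$ an \emph{$S$-skeleton} if $d_F\le k^2d_{G'}$ on $S$.
Such a forest exists. Take the pairs of $S$ at finite distance in order of increasing distance, and for
each pair add, one at a time, those edges of a shortest path that create no cycle. At that moment the
pair is connected, and the forest has total length at most $k^2$ times the distance of the pair.

We use skeletons through the following observation. Let $G$ have odd-girth at least $1$ and let
$B\subseteq V(G)$. Let $G^*$ contain $G[B]$ and be a subgraph of $G$, except that it may have extra
edges, each copying the ends, length and parity of a path of $G$. Suppose that for each path $Q$ of $G$
meeting $B$ exactly in its ends, $G^*$ has a path with the same ends and length at most $k^2\ell(Q)$.
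Then
\begin{equation}\label{eq-skel}
\text{an $L$-coloring of $G^*$ restricts to a $k^2(L+1)$-coloring of $B$ in $G$.}
\end{equation}
Indeed, a walk of length less than $1/(k^2+1)$ with ends in $B$ is matched by a walk of $G^*$ at most
$k^2$ times as long. The two have the same parity because the odd-girth is at least $1$. Longer walks
impose no condition.

\begin{lemma}\label{lm-minor}
Let $G$ be a signed graph with no $K_r$ minor. Then $G$ is $C$-tame for $\Sp^2$, where $C=C(r)$. If $G$
has property $E_m$, then it is $C$-tame for $\Sp^1$, where $C=C(r,m)$.
\end{lemma}

\begin{proof}
For the first assertion, fix positive lengths of odd-girth at least $1$. Apply~(D) with $s=1/(2c+2)$ to
obtain sets $A_1,A_2,A_3$. Each $N_{s/3}(A_i)$ is $(s/3)$-flat. Put
$x_i(v)=\pm\max\{0,1-3d(v,A_i)/s\}$, with the signs given by the switching that witnesses flatness. The
vector $(x_1,x_2,x_3)$ has norm at least $1$. Along an edge $e$ shorter than $s/3$, each coordinate changes
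by at most $3\ell(e)/s$, after being negated if $e$ is odd. Radial projection to $\Sp^2$ gives an
$O(1/s)$-coloring.

For the second assertion, take the decomposition from~(B). By Lemma~\ref{lm-glue}, it suffices to show
that each bag $B_x$ is tame in $G$. By~\eqref{eq-flat} and Lemma~\ref{lm-ground}, it suffices to show that
$B=B_x\setminus A$ is tame in $G-A$. Fix lengths on $G-A$ of odd-girth at least $1$.

For each set $S$ of the form $(B_x\cap B_y)\setminus A$, let $G_S$ consist of $S$, the vertices outside
$B_x$ that lie beyond the neighbors $y$ giving this set, and the edges of $G-A$ at the latter vertices. We
build $G^*$ from $G[B]$. If $S$ lies in a bag of a vortex, add to the vortex an edge copying a shortest path
of $G_S$ for each pair of $S$ connected in $G_S$. Otherwise $|S|\le3$, and we draw an $S$-skeleton of $G_S$
in the disc of $S$. This is possible because a forest can be drawn in a disc with any three of its vertices
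at prescribed boundary points.

The graph $G^*$ has odd-girth at least $1$. It has a $k$-near-embedding whose surface part is a subgraph
of $G$, and so has property $E_m$. By Lemmas~\ref{lm-surface} and~\ref{lm-main}, $G^*$ is tame with a
constant depending only on $k$ and $m$. Now apply~\eqref{eq-skel}.
\end{proof}

We restate the two theorems and prove them together.

\begin{thm3}
For every $h$ there is $C$ such that every graph of odd-girth $g\ge C$ with no Escher wall of height $h$
as a subgraph has circular chromatic number at most $2+C/g$.
\end{thm3}

\begin{thm4}
For every $t$ there is $g$ such that every graph of odd-girth at least $g$ with no odd $K_t$ minor is
$4$-colorable.
\end{thm4}

\begin{proof}
In the setting of Theorem~\ref{thm-main}, the graph $G$ has property $E_m$ for some $m=m(h)$, by
Theorem~\ref{thm-reed}. Fix a subcubic Escher wall of height $h$, and let $t$ be its order. An odd $K_t$
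minor would contain a subdivision of this wall in which all cycles keep their parities, and that is again
an Escher wall. So in both settings $G$ has no odd $K_t$ minor. We show that $G$ is $C_0$-tame, for $\Sp^1$
in the first setting and for $\Sp^2$ in the second, with $C_0$ depending only on $h$ or $t$, respectively.

Take the decomposition from~(A). By Lemma~\ref{lm-glue}, it suffices to show that each bag $B_x$ is tame
in $G$.

Suppose first that $B_x$ is of the second kind in~(A). Every path of $G-A$ with ends in $B_x\setminus A$
lies in the bipartite graph $G[B_x\setminus A]$, and a walk shorter than the odd-girth has the parity of a
path with the same ends. Coloring the two sides with $o$ and $o+\half$ thus shows that $B_x\setminus A$ is
$\half$-tame in $G-A$. Now apply~\eqref{eq-flat} and Lemma~\ref{lm-ground}.

Suppose next that the torso has no $K_k$ minor, and fix lengths of odd-girth at least $1$. For each neighbor
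$y$ of $x$, add to $G[B_x]$ a $(B_x\cap B_y)$-skeleton of the part of $G$ on the side of $y$. The resulting
graph $G^*$ is a subgraph of $G$. It is also a subgraph of a clique-sum of the torso with graphs of
tree-width at most $k+1$, so it has no $K_{k+3}$ minor. Lemma~\ref{lm-minor} and~\eqref{eq-skel} give the
required coloring of $B_x$.

Hence $G$ is $C_0$-tame. With unit lengths and odd-girth $g$, we obtain a map to the sphere that sends
adjacent vertices to points at distance at least $\half-C_0/g$. For $\Sp^1$ and $g\ge8C_0$, this gives
\[\chi_c(G)\le\frac{2}{1-2C_0/g}\le2+\frac{8C_0}{g}.\]
For $\Sp^2$, project the faces of an inscribed regular tetrahedron radially onto the sphere. The four
resulting closed sets cover $\Sp^2$ and have diameter less than $\half$. For large $g$, their preimages are
independent sets, so $G$ is $4$-colorable.
\end{proof}

A final word concerns the constant in Theorem~\ref{thm-main}. It must grow at least linearly with $h$,
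because there are non-bipartite projective quadrangulations of odd-girth $g$ with $O(g^2)$ vertices, and
these contain only Escher walls of height $O(g)$. The constant produced here is far larger, since it depends
on those in~(A) and~(B) and grows at each step of the induction in Lemma~\ref{lm-glue}. We do not know
whether it can be made polynomial in $h$. In particular, our argument does not improve the planar bound
of~\cite{Nas} towards the Jaeger--Zhang conjecture.

\end{document}
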